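\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quantitative photo-acoustic tomography with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantitative photo-acoustic tomography seeks the diffusion and absorption
coefficients of a tissue from the light energy it absorbs. The usual
uniqueness proofs differentiate the diffusion coefficient. They do not apply
to bounded measurable coefficients, for which even unique continuation can
fail.

This paper treats a measurable diffusion tensor and a measurable absorption.
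In every dimension, finitely many polynomial illuminations determine both
coefficients when the tensor is uniformly close to a piecewise Lipschitz
background, whose jumps may be large. The absorption is only assumed to lie
between two positive constants, and the competing coefficients are arbitrary
away from the boundary. In the plane no closeness is needed, and five explicit
illuminations determine every tensor with eigenvalues between $1$ and $2$. The
absorption and the solution operator depend H\"older continuously on the data
in $L^2$, with no regularity assumed. The same holds for rotating measurements.
The main step is to show that the finitely many measured solutions approximate
every local solution to order greater than two at every interior point under
consideration.
\end{abstract}

\section{Introduction}

Photo-acoustic tomography (PAT) images the optical properties of tissue by
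means of sound. A light pulse is partly absorbed, the heated tissue expands,
and the resulting pressure wave is recorded outside. When scattering is strong,
the light intensity in a domain $\Omega\subset\R^d$ solves
\begin{equation}\label{diffusion}
 -\nabla\cdot D\nabla u+\sigma u=0\quad\text{in }\Omega,
 \qquad u=g\quad\text{on }\partial\Omega .
\end{equation}
Here $D$ is the diffusion tensor, $\sigma$ the absorption and $g$ the
illumination. We take the Gr\"uneisen coefficient to be known and normalize it
to one, so that the initial pressure is $H=\sigma u$. The inverse problem has
two parts:
\begin{enumerate}
\item Find $H$ from the recorded pressure. This part is linear and accepts
rough sources \cite{FPR,SU}.
\item Find $D$ and $\sigma$ from the functions $H$ produced by several
illuminations. This part is nonlinear, and it is where smoothness of the
optical coefficients is used.
\end{enumerate}

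For scalar $D$, the second part was solved in \cite{BU10,BR}, and stability for
Lipschitz $D$ is proved in \cite{ADFV}. Random illuminations are used in
\cite{ACZ}, and piecewise constant coefficients are treated in \cite{NS}. For
tensors the closest result is that of Bal and Uhlmann \cite{BU13}, who recover
$D$ from the Hessians of quotients of the data. When sources and detectors
rotate together, the problem was studied in \cite{BM} for constant $D$, and by
Bal and Kirkeby \cite{BK} for smooth coefficients that are unknown only in a
small ball. The authors of \cite{BK} single out smoothness and small support as
the two hypotheses one would like to remove. They also point out that nothing
is known, even without rotation, for measurable $D$ and $\sigma$ with values in
$[1,2]$.

There are good reasons for this. With measurable $D$, solutions have no Hessian
and their gradients are not continuous. For $d\ge3$, unique continuation fails
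for tensors arbitrarily close to a constant one, as one sees by rescaling
Miller's example \cite{Miller}. Hence Runge approximation, the usual source of
good illuminations \cite{AC}, is unavailable. The related Calder\'on problem is
also known to be sensitive to roughness: recent preprints give non-uniqueness
for measurable scalar conductivities in three dimensions \cite{OAI,CJLT}.

We prove uniqueness and H\"older stability for measurable $\sigma$ and
measurable tensors $D$, from finitely many illuminations, with no restriction
on the size of the unknown region. For $d=2$ the tensor is arbitrary, which
answers the question of \cite{BK} in the plane. For $d\ge3$ it ranges over an
$L^\infty$-neighborhood of any piecewise Lipschitz tensor. To our knowledge,
this is the first uniqueness result in dimension $d\geq3$ for a class of
diffusion coefficients that is open in $L^\infty$. The size of the neighborhood
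is not explicit, so for $d\ge3$ we do not reach the whole interval $[1,2]$.

The proof replaces derivatives by approximation. Near each point, every local
solution is matched on a ball of radius $r$ by a combination of the measured
solutions, with an error $O(r^\beta)$ where $\beta>2$. This error is too small
for a second order operator to detect. So any other medium that produces the
same data has the same local solutions, and then the same Green function.

Section \ref{sec:main} describes the setting and states the results. Section
\ref{sec:proof} contains the proofs, and Section \ref{sec:end} discusses their
scope.

\section{Background and main results}\label{sec:main}

\subsection{Light propagation and boundary conditions}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with smooth
boundary. Fix $L\ge1$ and $0<\sigma_-\le\sigma_+$. A pair $(D,\sigma)$ is
\emph{admissible} if $D$ is a measurable symmetric matrix field, $\sigma$ is a
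measurable function, and
\[
 L^{-1}I\le D\le LI,\qquad \sigma_-\le\sigma\le\sigma_+\qquad\text{a.e. in }\Omega .
\]
We write $u_g$ for the solution of \eqref{diffusion} and $H_g=\sigma u_g$. We
write $Sf\in H^1_0(\Omega)$ for the solution of
$-\nabla\cdot D\nabla u+\sigma u=f$. Objects attached to a second admissible
pair $(\bar D,\bar\sigma)$ carry a bar. As in \cite{BK}, the two pairs are
assumed to agree near the boundary: for a fixed small $\rho>0$,
\begin{equation}\label{collar}
 (D,\sigma)=(\bar D,\bar\sigma)\quad\text{in }
 \Omega_\rho=\{x\in\Omega:\dist(x,\partial\Omega)<\rho\}.
\end{equation}

The illuminations $g_0=1,g_1,\dots,g_N$ form a basis of a space $\cG$ of smooth
functions on $\partial\Omega$. They can be made positive by adding multiples of
$g_0$. The distance between the two sets of internal data is
\[
 \delta=\max_{0\le j\le N}\|H_{g_j}-\bar H_{g_j}\|_{L^2(\Omega)} .
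\]
We use two such spaces. The first, $\cP_m$, consists of the restrictions to
$\partial\Omega$ of polynomials of degree at most $m$. The second,
$\mathcal T_m$, is defined when $\Omega\subset\R^2$ is simply connected. It
consists of the trigonometric polynomials of degree at most $m$ in the
arclength of $\partial\Omega$, normalized to have period $2\pi$.

A symmetric tensor $D_0$ with $L^{-1}I\le D_0\le LI$ is a \emph{piecewise
Lipschitz background} if there are finitely many disjoint compact $C^2$
hypersurfaces without boundary in $\Omega$, possibly none, such that $D_0$ is
Lipschitz on each component of their complement.

\subsection{Sound propagation and detector model}

Let $\Gamma$ be a sphere centered at the origin that encloses $\bar\Omega$. For
a known sound speed $c$, let $\Lambda f$ be the restriction to
$(0,T)\times\Gamma$ of the solution of $(\partial_t^2-c^2\Delta)p=0$ with
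Cauchy data $(f,0)$ at $t=0$. All we need from acoustics is the estimate
\begin{equation}\label{obs}
 \|f\|_{L^2(\Omega)}\le C\|\Lambda f\|_{L^2((0,T)\times\Gamma)},
 \qquad f\in L^2(\Omega).
\end{equation}
For $c=1$, $d=3$ and $T$ equal to the diameter of $\Gamma$, it follows from the
trace identity of \cite{FPR}. For estimates of this kind with variable speed,
see \cite{SU}.

In the rotating setting $\Omega$ is a ball centered at the origin, and the
detector is an open subset $\Gamma_0$ of $\Gamma$. The gantry takes positions
$\mathcal R_1,\dots,\mathcal R_M\in SO(d)$ such that the sets
$\Gamma_i=\mathcal R_i\Gamma_0$ cover $\Gamma$. The light sources turn with it,
so the measurements are
\[
 V_{i,j}=\Lambda H_{g_j\circ\mathcal R_i^{-1}}\big|_{(0,T)\times\Gamma_i}.
\]

\subsection{Main results}

We say that $\cG$ \emph{stably determines} an admissible pair $(D,\sigma)$ if
the following statements hold for \emph{every} admissible
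$(\bar D,\bar\sigma)$ satisfying \eqref{collar}.
\begin{enumerate}
\item[(i)] If $\delta=0$, then $D=\bar D$ and $\sigma=\bar\sigma$ almost
everywhere.
\item[(ii)] With constants $C,\nu>0$ independent of the barred pair,
\begin{equation}\label{stab}
 \|\sigma-\bar\sigma\|_{L^2(\Omega)}
 +\|S-\bar S\|_{L^\infty(\Omega)\to L^\infty(\Omega)}\le C\delta^\nu .
\end{equation}
\item[(iii)] Suppose also that $D$ and $\bar D$, extended by zero, satisfy
$\|D(\cdot+h)-D\|_{L^2(\R^d)}\le M_*|h|^s$ for all $h$, with some $s>0$. Then
$\|D-\bar D\|_{L^2(\Omega)}\le C'\delta^{\nu'}$, where $C'$ and $\nu'>0$ depend
in addition on $M_*$ and $s$.
\end{enumerate}
Some extra hypothesis is needed in (iii): a rapidly oscillating $\bar D$ can
have almost the same data as its homogenized limit.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $D_0$ be a piecewise Lipschitz background. There are
$\varepsilon>0$ and $m\in\mathbb N$, depending only on
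$\Omega,\rho,L,\sigma_+$ and $D_0$, such that $\cP_m$ stably determines every
admissible pair $(D,\sigma)$ with
\[
 \|D-D_0\|_{L^\infty(\Omega)}\le\varepsilon .
\]
The constants in \textup{(ii)} and \textup{(iii)} are uniform over these pairs.
\end{theorem}

\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be simply connected, let $\kappa\ge1$, and let
$m+1>2\sqrt\kappa$. Then $\mathcal T_m$ stably determines every admissible pair
such that $D_*I\le D\le\kappa D_*I$ for some number $D_*>0$. The constants are
uniform over these pairs. In particular, five illuminations suffice when
$I\le D\le2I$.
\end{theorem}

\begin{corollary}\label{cor:rot}
In the rotating setting, assume \eqref{obs}. Then both theorems hold with
$\delta$ replaced by
$\sum_{i,j}\|V_{i,j}-\bar V_{i,j}\|_{L^2((0,T)\times\Gamma_i)}$.
\end{corollary}

\section{Construction of local approximations}\label{sec:ell}\label{sec:proof}

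Constants $C,c>0$ depend only on the quantities fixed in the theorem being
proved. For uniformly elliptic equations in divergence form we use
Caccioppoli's and Harnack's inequalities, and the De Giorgi--Nash--Moser bounds
in $C^\alpha$ up to the boundary \cite[Ch.~8]{GT}. We also use Meyers' theorem
\cite{Meyers}: the gradient of a solution is locally in $L^p$ for some $p>2$,
with a bound by its $L^2$ norm on a larger ball. We fix a common H\"older
exponent $\alpha\in(0,1)$ and put $|g|=\|g\|_{C^2(\partial\Omega)}$.

\subsection{Reduction to a conductivity equation}

We start with the change of unknown of \cite{BR}. Let $u_0$ be the solution of
\eqref{diffusion} for $g=1$, and $H_0=\sigma u_0$. The maximum principle, the
H\"older bound and Harnack's inequality give $c\le u_0\le1$ and
$\|u_0\|_{C^\alpha(\bar\Omega)}\le C$. Set
\[
 A=u_0^2D .
\]
This tensor is uniformly elliptic. The equation
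$-\nabla\cdot D\nabla u+\sigma u=f$ is equivalent to
$-\nabla\cdot A\nabla(u/u_0)=u_0f$. Let $G$ be the inverse of
$-\nabla\cdot A\nabla$ with zero Dirichlet data. Taking $u=u_g$, $u=1$ and
$u=Sf$ in turn, we see that
\[
 v_g:=u_g/u_0=H_g/H_0
\]
solves $\nabla\cdot A\nabla v_g=0$ with boundary value $g$, and that
\begin{equation}\label{recover}
 1/u_0=1+GH_0,\qquad \sigma=H_0/u_0,\qquad Sf=u_0\,G(u_0f).
\end{equation}
We call solutions of $\nabla\cdot A\nabla w=0$ \emph{$A$-harmonic}.

We have $\|v_g-\bar v_g\|_{L^2}\le C\delta|g|$ for $g\in\cG$. By
\eqref{collar}, also $\|u_0-\bar u_0\|_{L^2(\Omega_\rho)}\le C\delta$. These
functions are bounded in $C^\alpha$. Interpolation therefore gives an exponent
$a_0>0$ such that, for every $\tau\ge C\delta^{a_0}$,
\begin{equation}\label{tau}
 \sup_\Omega|v_g-\bar v_g|\le\tau|g|\quad(g\in\cG),\qquad
 \|A-\bar A\|_{L^\infty(\Omega_\rho)}\le\tau .
\end{equation}

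Let $\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)\ge\rho/4\}$. Both theorems
will follow from the next property, which concerns the unbarred pair only.

\medskip\noindent
\textbf{Property (P).} \emph{There are $\beta>2$, $b\ge\beta$,
$0<R_0\le\min(1,\rho/16)$ and $C$ such that the following holds. Let
$x\in\Omega'$ and $0<4r\le R\le R_0$, and let $w$ be $A$-harmonic in $B_R(x)$
with $|w|\le1$. Then some $g\in\cG$ satisfies}
\[
 |g|\le Cr^{-b},\qquad \sup_{B_r(x)}|w-v_g|\le CR^{-b}r^\beta .
\]

We prove (P) in Sections \ref{sec:layer}--\ref{sec:plane} and use it in
Sections \ref{sec:green} and \ref{sec:stab}. For balls with a fixed center,
$\cS(r)$ denotes the space of $A$-harmonic functions in $H^1(B_r)$, and
\[
 \|w\|_r=\Big(\frac1{|B_r|}\int_{B_r}|\nabla w|^2\Big)^{1/2}.
\]

\subsection{Layered media}\label{sec:layer}

A \emph{laminate} is a symmetric uniformly elliptic tensor that is a measurable
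function of one linear coordinate. Our laminates have the same ellipticity
bounds as $A$. The first lemma is a Taylor formula for them. It rests on the
regularity observed in \cite{CKV}; see also \cite{LN}.

\begin{lemma}\label{lem:taylor}
Let $A_*$ be a laminate and let $h\in H^1(B_1)$ be $A_*$-harmonic. There is an
$A_*$-harmonic function $p$ on $\R^d$ such that
\[
 |\nabla p(x)|\le C(1+|x|)\|h\|_1\ \text{ on }\R^d,\qquad
 |\nabla(h-p)(x)|\le C|x|^2\|h\|_1\ \text{ on }B_{1/2}.
\]
\end{lemma}

\begin{proof}
Write $x=(y,t)$, with $A_*=A_*(t)$. We may assume that $h$ has mean zero and
$\|h\|_1=1$. Let $a=(A_*)_{dd}$, let $q=((A_*)_{id})_{i<d}$, and let $A'$ be
the upper left block of size $d-1$. With $J=e_d\cdot A_*\nabla h$, the equation
reads
\begin{equation}\label{system}
 \partial_th=a^{-1}(J-q\cdot\nabla_yh),\qquad
 \partial_tJ=-\nabla_y\cdot\big((A'-a^{-1}q\otimes q)\nabla_yh+a^{-1}qJ\big).
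\end{equation}
Difference quotients in $y$ and Caccioppoli's inequality bound each
$\partial_y^\gamma h$ in $H^1(B_{3/4})$. By \eqref{system} the same holds for
each $\partial_y^\gamma J$. Sobolev embedding in $y$, and then in $t$, shows
that all these functions are continuous and bounded on $B_{1/2}$.

Say that $\partial_y^\gamma h$ has \emph{order} $|\gamma|$ and that
$\partial_y^\gamma J$ has order $|\gamma|+1$. By \eqref{system}, every first
derivative of a quantity of order $k$ is a combination, with bounded
coefficients, of quantities of order $k+1$.

Consider pairs of polynomials in $y$ of degrees at most $2$ and $1$. On this
finite-dimensional space, \eqref{system} is a linear ordinary differential
equation in $t$. Solve it with the Taylor polynomials of $h(\cdot,0)$ and
$J(\cdot,0)$ at $y=0$ as initial data, and call the first component $p$. Then
$p$ is $A_*$-harmonic on $\R^d$ and its quantities of order $3$ vanish. So its
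quantities of order $2$ are constant and those of order $1$ are $O(1+|x|)$.
This is the first bound.

For $h-p$, the quantities of order at most $2$ vanish at the origin, and those
of order $3$ are bounded on $B_{1/2}$. Integrating twice, those of order $1$
are $O(|x|^2)$. This is the second bound.
\end{proof}

The next lemma says that a solution on a small ball extends approximately to a
larger ball, at a cost much lower than the accuracy gained.

\begin{lemma}\label{lem:extend}
There is $C_0\ge1$, depending only on $d$ and the ellipticity of $A$, with the
following property. For each $\theta\in(0,1/4]$ there is $\varepsilon_*>0$ such
that, whenever
\begin{equation}\label{close}
 \frac1{|B_r|}\int_{B_r}|A-A_*|\le\varepsilon_*\quad\text{for some laminate }A_*,
\end{equation}
every $w\in\cS(\theta r)$ has an associated $\hat w\in\cS(r)$ with
\[
 \|\hat w\|_r\le C_0\theta^{-1}\|w\|_{\theta r},\qquad
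 \|w-\hat w\|_{\theta^2r}\le C_0\theta^2\|w\|_{\theta r}.
\]
\end{lemma}

\begin{proof}
Normalize so that $r=1$ and $\|w\|_\theta=1$. Below, $o(1)$ tends to zero with
$\varepsilon_*$ for fixed $\theta$, uniformly in $A$, $A_*$ and $w$.

Let $h$ be $A_*$-harmonic in $B_{\theta/2}$ with the boundary values of $w$.
Then $\|h\|_{\theta/2}\le C$. By the energy estimate, H\"older's inequality and
Meyers' theorem,
\[
 \|\nabla(w-h)\|_{L^2(B_{\theta/2})}
 \le C\|(A-A_*)\nabla w\|_{L^2(B_{\theta/2})}=o(1).
\]
Lemma \ref{lem:taylor}, rescaled to $B_{\theta/2}$, gives an $A_*$-harmonic $p$
with $|\nabla p|\le C\theta^{-1}$ on $B_1$ and $|\nabla(h-p)|\le C\theta^2$ on
$B_{\theta^2}$. These constants do not depend on $\theta$. Let
$\hat w\in\cS(1)$ have the boundary values of $p$. Then
$\|\nabla(\hat w-p)\|_{L^2(B_1)}\le C\|(A-A_*)\nabla p\|_{L^2(B_1)}=o(1)$. Hence
$\|\hat w\|_1\le C\theta^{-1}+o(1)$ and
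$\|w-\hat w\|_{\theta^2}\le C\theta^2+o(1)$.
\end{proof}

\subsection{Descent to small scales}\label{sec:descent}

We now prove (P) under the hypotheses of Theorem \ref{thm:main}. The argument
is related to the excess decay method of \cite{AL}. It is also related to the
transformation theorem of \cite{CN}, in which harmonic coordinates remain
nondegenerate at small scales after a linear change. Here the object that
persists is a finite family of solutions that is complete to second order.

Fix $\theta=(2C_0)^{-2}$ and the corresponding $\varepsilon_*$. A small ball
meets at most one interface of $D_0$, and that interface lies within $Cr^2$ of
a hyperplane. Since $u_0$ is H\"older continuous, the left side of
\eqref{close} is at most $C(\varepsilon+r^\alpha)$ for a suitable laminate with
at most two values. So we can fix $r_0\le\min(1,\rho/16)$ such that, for all
small $\varepsilon$, \eqref{close} holds on every ball of radius $r\le r_0$
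centered in $\Omega'$.

Put $r_k=\theta^kr_0$. For a center $x\in\Omega'$, consider the statement
\begin{equation}\tag{$F_k$}
 \begin{gathered}
 \text{for each }w\in\cS(r_k)\text{ there is }g\in\cG\text{ such that}\\
 \|w-v_g\|_{r_{k+1}}\le\theta^{3/2}\|w\|_{r_k},\qquad |g|\le M_k\|w\|_{r_k}.
 \end{gathered}
\end{equation}
Unique continuation is used only at the first scale, and only for the
background.

\begin{lemma}\label{lem:base}
There are $\varepsilon$, $m$ and $M_0$ such that $(F_0)$ holds with
$\cG=\cP_m$, for all $x\in\Omega'$ and all admissible pairs with
$\|D-D_0\|_{L^\infty}\le\varepsilon$.
\end{lemma}

\begin{proof}
We first check Runge approximation for $(D_0,\sigma)$, with $\sigma$ any
admissible absorption. For Lipschitz principal coefficients and bounded
$\sigma$, a solution in a connected open set that vanishes on an open subset
vanishes identically \cite[\S17.2]{Hormander}. This property crosses the
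interfaces. Indeed, a solution that vanishes on one side of an interface has
zero Cauchy data there. It therefore also solves the equation whose coefficient
is a Lipschitz extension of $D_0$ from the other side, and so it vanishes
nearby.

Let $u$ solve the equation in a ball $B\Subset\Omega$, and let $B'\Subset B$ be
a smaller ball. Suppose that $f\in L^2(B')$ is orthogonal to $u_g$ for every
polynomial $g$. Polynomials are dense in $H^{1/2}(\partial\Omega)$, so $Sf$ has
zero Cauchy data on $\partial\Omega$. Hence $Sf=0$ in
$\Omega\setminus\bar B'$. Using $Sf$ as a test function for $u$ gives
$\int fu=0$. Thus $u$ is a limit in $L^2(B')$ of such $u_g$.

Now suppose that the lemma is false. Then there are pairs $(D_n,\sigma_n)$ with
$D_n\to D_0$ uniformly, centers $x_n\in\Omega'$, and $A_n$-harmonic functions
$w_n$ on $B_{r_0}(x_n)$ with mean zero and $\|w_n\|_{r_0}=1$, such that
\begin{equation}\label{fail}
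 \|w_n-v_{g,n}\|_{r_1}>\theta^{3/2}
 \quad\text{for all }g\in\cP_n\text{ with }|g|\le n .
\end{equation}
Along a subsequence, $x_n\to x$ and $\sigma_n\to\sigma$ weakly-$*$. For fixed
$g$, the solutions of \eqref{diffusion} converge uniformly to the solution for
$(D_0,\sigma)$, by the H\"older bounds. They converge in $H^1$ as well, by the
energy estimate. So $A_n\to A=u_0^2D_0$ uniformly and $v_{g,n}\to v_g$ in
$H^1(\Omega)$. By Rellich's theorem and Caccioppoli's inequality, a further
subsequence of $w_n$ converges in $H^1_{\rm loc}(B_{r_0}(x))$ to an
$A$-harmonic function $w$.

Apply Runge approximation to $u_0w$ on $B_{r_0/2}(x)$, divide by $u_0$, and use
Caccioppoli's inequality. We find polynomials $g$ for which $w-v_g$ is
arbitrarily small in $H^1(B_{r_0/3}(x))$. Since $r_1\le r_0/4$, this
contradicts \eqref{fail} for large $n$.
\end{proof}

\begin{lemma}\label{lem:step}
$(F_k)$ implies $(F_{k+1})$, with the same space $\cG$ and with
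$M_{k+1}=2C_0\theta^{-1}M_k$.
\end{lemma}

\begin{proof}
Let $w_0\in\cS(r_{k+1})$ with $\|w_0\|_{r_{k+1}}=1$. Given
$w_j\in\cS(r_{k+1})$, let $\hat w_j\in\cS(r_k)$ be given by Lemma
\ref{lem:extend}. Apply $(F_k)$ to $\hat w_j$ to obtain $g^j\in\cG$, and put
$w_{j+1}=\hat w_j-v_{g^j}$. Then
\[
 \|w_{j+1}\|_{r_{k+1}}\le\theta^{3/2}C_0\theta^{-1}\|w_j\|_{r_{k+1}}
 =\tfrac12\|w_j\|_{r_{k+1}} .
\]
Thus $\|w_j\|_{r_{k+1}}\le2^{-j}$ and $|g^j|\le C_0\theta^{-1}M_k2^{-j}$. The
series $g=\sum_jg^j$ converges in $\cG$, and $|g|\le M_{k+1}$. Summing the
identities $w_j-v_{g^j}=(w_j-\hat w_j)+w_{j+1}$ gives
\[
 \|w_0-v_g\|_{r_{k+2}}\le\sum_j\|w_j-\hat w_j\|_{r_{k+2}}
 \le2C_0\theta^2=\theta^{3/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:P1}
Under the hypotheses of Theorem \ref{thm:main}, with $\varepsilon$ and $m$ as
above, \textup{(P)} holds with $\beta=5/2$.
\end{proposition}

\begin{proof}
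By the last two lemmas, $(F_k)$ holds for all $k$, with $M_k\le Cr_k^{-b_0}$
for some $b_0$. Take $R_0=r_0$, and let $w,r,R$ be as in (P). Let $k$ be the
least index with $r_k\le R/2$, and $n$ the greatest with $r_n\ge2r$. If
$n\le k$, then $r\ge cR$ and we take $g=0$.

Otherwise, $\|w\|_{r_k}\le C/R$ by Caccioppoli's inequality. Apply $(F_k)$ to
$w$, then $(F_{k+1})$ to the remainder, and so on up to $(F_{n-1})$. This gives
$g\in\cG$ with
\[
 |g|\le Cr^{-b_0-1},\qquad \|w-v_g\|_{r_n}\le C(r/R)^{3/2}R^{-1}.
\]
By Poincar\'e's inequality and local boundedness, $w-v_g$ differs on $B_r$ from
a constant by at most $C(r/R)^{5/2}$. That constant is $O(1+|g|)$. We add it to
$g$, which is allowed because $v_1=1$.
\end{proof}

\subsection{The planar case}\label{sec:plane}

In the plane, a count of zeros replaces the closeness to laminates. The link
between zeros and sign changes of the boundary data is classical; for
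measurable coefficients see \cite{AM,AN}. We use two facts from \cite{AIM}.
\begin{itemize}
\item (Stoilow) A $K$-quasiregular map on a bounded simply connected domain has
the form $h\circ\Psi$, where $\Psi$ is $K$-quasiconformal onto the unit disc
$\mathbb D$ and $h$ is holomorphic. We may prescribe the point that $\Psi$
sends to $0$.
\item (Mori) A $K$-quasiconformal self-map of $\mathbb D$ fixing $0$ satisfies
$|\Psi(z)-\Psi(z')|\le16|z-z'|^{1/K}$, and so does its inverse.
\end{itemize}

\begin{proposition}\label{prop:P2}
Under the hypotheses of Theorem \ref{thm:plane}, \textup{(P)} holds with
$\cG=\mathcal T_m$.
\end{proposition}

\begin{proof}
Choose $K$ with $\sqrt\kappa<K<(m+1)/2$. Fix $x\in\Omega'$ and put
$A_1=A/(\sqrt\kappa D_*u_0(x)^2)$. By the H\"older bound on $u_0$, we have
$K^{-1}I\le A_1\le KI$ on $B_{R_0}(x)$ for a fixed small $R_0$.

For an $A$-harmonic $w$ on a simply connected neighborhood of $x$, let
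$F_w=w+iw^*$. Here $\nabla w^*$ is $A_1\nabla w$ rotated by $\pi/2$, and
$w^*(x)=0$. The Jacobian of $F_w$ is $A_1\nabla w\cdot\nabla w$, and on
$B_{R_0}(x)$
\[
 |\nabla w|^2+|A_1\nabla w|^2\le(K+K^{-1})\,A_1\nabla w\cdot\nabla w .
\]
So $F_w$ is $K$-quasiregular there. Elsewhere it is $K'$-quasiregular for a
fixed $K'$. Consider the real vector space
\[
 \mathcal W=\{F_{v_g}+it:\ g\in\mathcal T_m,\ t\in\R\},\qquad
 \|F_{v_g}+it\|=\sup|g|+|t|,
\]
which has dimension $2m+2$. Write a nonzero $F\in\mathcal W$ as $h\circ\Psi$ on
$\Omega$, with $\Psi(x)=0$. By Mori's theorem, composed with a Riemann map,
$\Psi$ and $\Psi^{-1}$ are uniformly H\"older continuous up to the boundary.

\smallskip
\emph{Step 1: $h$ has at most $m$ zeros, counted with multiplicity.} This is
clear if $g=0$. Otherwise $\operatorname{Re}h$ has continuous boundary values
$\phi=g\circ\Psi^{-1}$, which change sign $2k\le2m$ times. Choose a real
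trigonometric polynomial of degree $k$ with the same sign changes and
$\phi$ times it nonnegative. Write it as $z^{-k}P(z)$ with $P$ a polynomial.
Suppose that $h$ has zeros $z_0,\dots,z_k$, and put
\[
 Q(z)=P(z)\prod_{j=1}^k\frac1{(z-z_j)(1-\bar z_jz)} .
\]
On the unit circle, $Q=z^{-k}P(z)\prod|z-z_j|^{-2}$ is real and $\phi Q\ge0$.
Since $\operatorname{Re}h$ is bounded, $hQ$ belongs to the Hardy space $H^2$.
Its real part is the Poisson integral of $\phi Q\not\equiv0$, and hence is
strictly positive. But $hQ$ vanishes at $z_0$, a contradiction.

\smallskip
\emph{Step 2: a lower bound.} Let $\|F\|=1$. Then $|\operatorname{Re}h|\le1$
and $|\operatorname{Im}h(0)|\le1$, so $h$ is uniformly bounded on each compact
subset of $\mathbb D$. Either $|t|\ge1/2$ or $\sup|g|\ge1/2$. In the second
case, $|v_g|\ge1/4$ at some point at a fixed distance from $\partial\Omega$. In
both cases $\max|h|\ge1/4$ on a fixed disc $\mathbb D_0\Subset\mathbb D$, which
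we enlarge so that it contains $\Psi(B_{R_0}(x))$.

Write $h=h_1\prod(z-z_j)$, with at most $m$ factors and $h_1$ free of zeros.
The maximum principle, on a circle that stays away from the $z_j$, gives
$|h_1|\le C$ on a slightly larger disc. Harnack's inequality for
$\log(2C/|h_1|)$ then gives $|h_1|\ge c$ on $\mathbb D_0$. For $R\le R_0$,
choose a circle centered at $x$, with radius in $(R/4,R/2)$, at distance at
least $cR$ from the zeros of $F$. By the H\"older bound on $\Psi^{-1}$, for a
fixed $b_1$,
\begin{equation}\label{lower}
 |F|\ge cR^{b_1}\|F\|\quad\text{on this circle.}
\end{equation}

\emph{Step 3: interpolation.} Let $w,r,R$ be as in (P). Then $|F_w|\le C$ on
$B_{R/2}(x)$, because $|w|\le1$ and $w^*(x)=0$; this follows from the Stoilow
factorization on $B_R(x)$ and Mori's theorem. Pick $m+1$ distinct points of
$B_r(x)$. By Step 1, evaluation at these points is injective from $\mathcal W$
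to $\mathbb C^{m+1}$, hence bijective. So some $F=F_{v_g}+it$ agrees with $F_w$
at all of them.

We claim that $\|F\|\le CR^{-b_1}$. If not, \eqref{lower} gives $|F|>|F_w|$ on
the circle. Then $F-F_w$ has the same winding number as $F$, which is at most
$m$. But $F-F_w$ is quasiregular and has $m+1$ zeros inside the circle, each of
positive index. This proves the claim.

So $F_w-F$ is $K$-quasiregular on $B_{R/2}(x)$, is bounded there by
$CR^{-b_1}$, and has $m+1$ zeros in $B_r(x)$. Factor it on this ball. By Mori's
theorem the image of $B_r(x)$ lies in a disc of radius $C(r/R)^{1/K}$ about
$0$. Dividing the holomorphic factor by the Blaschke product of these zeros, we
obtain
\[
 \sup_{B_r(x)}|w-v_g|\le CR^{-b_1}(r/R)^{(m+1)/K}.
\]
This is (P) with $\beta=(m+1)/K>2$.
\end{proof}

\subsection{Comparison of the Green operators}\label{sec:green}

A diffusion is determined, up to a change of time, by its local harmonic
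functions \cite{BGM}. The next proposition is a quantitative statement in this
spirit that needs only finitely many of them. Nothing is assumed about $\bar A$
beyond ellipticity and \eqref{tau}.

\begin{proposition}\label{prop:green}
Assume \textup{(P)} and \eqref{tau}. There is $\nu_1>0$ such that
\[
 \|Gf-\bar Gf\|_{L^\infty(\Omega)}\le C\tau^{\nu_1}\|f\|_{L^\infty(\Omega)} .
\]
\end{proposition}

\begin{proof}
We may assume that $\tau>0$ is small and $|f|\le1$. The functions $z=Gf$ and
$\bar z=\bar Gf$ are bounded in $H^1_0(\Omega)\cap C^\alpha(\bar\Omega)$. Fix
$y\in\Omega$ with $\dist(y,\partial\Omega)\ge\rho/2$, and scales
$0<16r\le R\le R_0$ to be chosen later. Let
\[
 w=G\big(|B_R|^{-1}\mathbf 1_{B_R(y)}\big).
\]
Then $|w|\le CR^{-d}$. The energy identity and Sobolev's inequality, together
with the symmetry of $G$, give
\begin{equation}\label{wbounds}
 \|\nabla w\|_{L^2}\le CR^{1-d/2-\alpha/2},\qquad
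 \int_\Omega fw=z(y)+O(R^\alpha).
\end{equation}
The loss of $R^{-\alpha/2}$ is needed only for $d=2$. We will replace $w$ by a
function that is almost $\bar A$-harmonic away from $y$.

\smallskip
\emph{Step 1: gluing.} Cover $\bar\Omega$ by $O(r^{-d})$ balls
$B_i=B_r(x_i)$ such that the balls $4B_i$ have bounded overlap. Let $\chi_i$ be
a subordinate partition of unity with $|\nabla\chi_i|\le C/r$. Call $i$
\emph{inner} if $x_i\in\Omega'$ and $|x_i-y|\ge2R$. For such $i$, the function
$w$ is $A$-harmonic in $B_R(x_i)$. Apply (P) there, with radius $4r$, to obtain
$g^i\in\cG$, and put $w_i=\bar v_{g^i}$. For all other $i$ put $w_i=w$. By (P)
and \eqref{tau},
\begin{equation}\label{E}
 |w_i-w|\le E\ \text{ on }4B_i\cap\Omega,\qquad
 E:=CR^{-d}\big(R^{-b}r^\beta+\tau r^{-b}\big).
\end{equation}
Define
\[
 W=\sum_i\chi_iw_i,\qquad
 \ell(\varphi)=\int_\Omega\bar A\nabla W\cdot\nabla\varphi .
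\]
Then $|W-w|\le E$, and $W=w$ within distance $\rho/8$ of $\partial\Omega$. In
particular $W\in H^1_0(\Omega)$. For inner $i$, apply Caccioppoli's inequality
to $w_i$ minus the mean of $w$ on $2B_i$. With Poincar\'e's inequality and
\eqref{E}, this gives
$\|\nabla w_i\|_{L^2(B_i)}\le C\|\nabla w\|_{L^2(2B_i)}+Cr^{d/2-1}E$. Since
$\nabla W=\sum\chi_i\nabla w_i+\sum(w_i-w)\nabla\chi_i$, we get
\begin{equation}\label{Wenergy}
 \|\nabla W\|_{L^2}\le C\|\nabla w\|_{L^2}+CE/r .
\end{equation}

\emph{Step 2: the residual.} We claim that
\begin{equation}\label{residual}
 |\ell(\varphi)|\le CEr^{-2}\|\varphi\|_{H^1}
 \quad\text{if }\varphi\in H^1_0(\Omega)\text{ vanishes on }B_{3R}(y).
\end{equation}
Write
\[
 \ell(\varphi)=\sum_i\int\bar A\nabla w_i\cdot\nabla(\chi_i\varphi)
 +\sum_i\int\bar A\nabla(W-w_i)\cdot\nabla(\chi_i\varphi).
\]
Only indices with $B_i\not\subset B_{3R}(y)$ contribute. Fix such an $i$, and
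let $B_j$ meet $B_i$; the case $j=i$ is included. Then $|x_j-y|\ge2R$, and
$2B_i$ does not meet $B_R(y)$. So either $j$ is inner, or
$2B_i\cap\Omega\subset\Omega_\rho$.

In the first sum, the term of an inner $i$ is zero. Any other term equals
$\int(\bar A-A)\nabla w\cdot\nabla(\chi_i\varphi)$, and $|\bar A-A|\le\tau$ on
its support.

In the second sum, $W-w_i=\sum_j\chi_j(w_j-w_i)$, and $|w_j-w_i|\le2E$ on
$2B_i\cap\Omega$. If neither index is inner, $w_j-w_i=0$. If both are inner,
$w_j-w_i$ is $\bar A$-harmonic. If exactly one is inner, then
$2B_i\subset\Omega_\rho$ and
$\nabla\cdot\bar A\nabla(w_j-w_i)=\pm\nabla\cdot(\bar A-A)\nabla w$ there. In
all cases Caccioppoli's inequality gives
\[
 \|\nabla(W-w_i)\|_{L^2(B_i\cap\Omega)}
 \le Cr^{d/2-1}E+C\tau\|\nabla w\|_{L^2(2B_i\cap\Omega)} .
\]
Also $\|\nabla(\chi_i\varphi)\|_{L^2}\le Cr^{-1}\|\varphi\|_{H^1(B_i\cap\Omega)}$.
Summing by Cauchy--Schwarz, we find
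\[
 |\ell(\varphi)|\le C\big(Er^{-2}+\tau r^{-1}\|\nabla w\|_{L^2}\big)\|\varphi\|_{H^1}.
\]
By \eqref{wbounds} and \eqref{E}, the second term is bounded by a multiple of
the first. This proves \eqref{residual}.

\smallskip
\emph{Step 3: testing with $\bar z$.} Fix $\zeta\in C_c^\infty(\Omega)$ equal
to one where $\dist(\cdot,\partial\Omega)\ge\rho/8$. Let
$\eta\in C_c^\infty(B_{4R}(y))$ equal one on $B_{3R}(y)$, with
$|\nabla\eta|\le C/R$. Decompose
\[
 \bar z=\bar z(y)\zeta+\psi+\varphi,\qquad \psi=\eta\,(\bar z-\bar z(y)).
\]
The H\"older bound and Caccioppoli's inequality give
$\|\psi\|_{H^1}\le CR^{d/2-1+\alpha}$. So $\varphi$ is bounded in $H^1_0$, and
it vanishes on $B_{3R}(y)$. By \eqref{residual}, \eqref{Wenergy} and
\eqref{wbounds},
\[
 |\ell(\varphi)|+|\ell(\psi)|\le C(R^{\alpha/2}+Er^{-2}).
\]
On the support of $\nabla\zeta$ we have $W=w$ and $|\bar A-A|\le\tau$.
Therefore
\[
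 \ell(\zeta)=\int A\nabla w\cdot\nabla\zeta+O(\tau\|\nabla w\|_{L^2})=1+O(E).
\]
On the other hand, the equation for $\bar z$ and \eqref{wbounds} give
$\ell(\bar z)=\int fW=z(y)+O(R^\alpha+E)$. Altogether,
\[
 |z(y)-\bar z(y)|\le C\big(R^{\alpha/2}+R^{-b-d}r^{\beta-2}+\tau r^{-b-d-2}\big).
\]
Here we use $\beta>2$. Choose $r=R^q$, where $q\ge2$ and
$q(\beta-2)\ge b+d+1$. Then choose $R$ so that $\tau=R^{q(b+d+2)+1}$. The right
side is at most $CR^{\alpha/2}$, which is a positive power of $\tau$. Call this
bound $\omega$.

\smallskip
\emph{Step 4: near the boundary.} The functions
$(\pm(z-\bar z)-\omega)^+$ belong to $H^1_0(\Omega)$ and vanish outside
$\Omega_{\rho/2}$. Use them as test functions in
$\nabla\cdot A\nabla(z-\bar z)=\nabla\cdot(\bar A-A)\nabla\bar z$. By
\eqref{tau}, their $H^1$ norms are $O(\tau)$. So
$\|z-\bar z\|_{L^2(\Omega)}\le C(\omega+\tau)$. Interpolation with the
$C^\alpha$ bounds completes the proof.
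\end{proof}

\subsection{Stability and uniqueness}\label{sec:stab}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:plane}]
Property (P) holds by Proposition \ref{prop:P1} or \ref{prop:P2}. The
quantities to be estimated are bounded, so we may assume that $\delta$ is
small. Proposition \ref{prop:green} gives
\begin{equation}\label{GG}
 \|G-\bar G\|_{L^\infty\to L^\infty}\le C\delta^{\nu_2},\qquad \nu_2>0 .
\end{equation}
This includes $\delta=0$, since then any $\tau>0$ is allowed in \eqref{tau}.

By \eqref{recover},
\[
 1/u_0-1/\bar u_0=(G-\bar G)H_0+\bar G(H_0-\bar H_0).
\]
So $u_0-\bar u_0$ is bounded by a positive power of $\delta$ in $L^2$, and
hence in $L^\infty$ by interpolation. The formulas for $\sigma$ and $S$ in
\eqref{recover} now give (ii).

For (i) and (iii), let $q(\varphi)=\int A\nabla\varphi\cdot\nabla\varphi$, and
define $\bar q$ in the same way. For $\psi\in C_c^\infty(\Omega)$, a unit
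vector $\xi$ and $\lambda\ge1$,
\begin{equation}\label{osc}
 q\Big(\frac{\psi\cos(\lambda\xi\cdot x)}\lambda\Big)
 +q\Big(\frac{\psi\sin(\lambda\xi\cdot x)}\lambda\Big)
 =\int\psi^2A\xi\cdot\xi+\lambda^{-2}q(\psi).
\end{equation}
If $\delta=0$, then $G=\bar G$ on $L^\infty$, and so on $H^{-1}$ by density.
Hence $q=\bar q$. Letting $\lambda\to\infty$ in \eqref{osc} gives $A=\bar A$.
Since also $u_0=\bar u_0$, this proves (i).

Under the hypothesis of (iii), $A$ and $\bar A$ satisfy the same translation
bound as $D$, with exponent $s'=\min(s,\alpha)$. Let $A_h$ be a mollification
of $A$ at scale $h\le1$. For $\varphi\in C_c^\infty(\Omega)$ with
$\|\varphi\|_{C^2}\le1$, put $f=-\nabla\cdot A_h\nabla\varphi$. Then
$|f|\le C/h$, and $f$ is within $Ch^{s'}$ of $-\nabla\cdot A\nabla\varphi$ in
$H^{-1}$. So $\int fGf$ and $\int f\varphi$ both equal $q(\varphi)+O(h^{s'})$.
Dirichlet's principle gives $\int f\bar Gf\ge2\int f\varphi-\bar q(\varphi)$.
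With \eqref{GG}, we obtain
\[
 q(\varphi)-\bar q(\varphi)\le C(h^{s'}+h^{-2}\delta^{\nu_2}).
\]
The same holds with the two media exchanged. Optimizing in $h$ gives
$|q(\varphi)-\bar q(\varphi)|\le C\delta^{\nu_3}\|\varphi\|_{C^2}^2$ with
$\nu_3>0$. Now use \eqref{osc} with $\lambda=\delta^{-\nu_3/4}$:
\[
 \Big|\int\psi^2(A-\bar A)\xi\cdot\xi\Big|\le C\delta^{\nu_3/2}\|\psi\|_{C^2}^2 .
\]
Take for $\psi^2$ a mollifier of scale $t$, centered at any point at distance
greater than $t$ from $\partial\Omega$. The translation bound then yields
\[
 \|A-\bar A\|_{L^2(\Omega)}\le C\big(t^{s'}+t^{1/2}+t^{-d-4}\delta^{\nu_3/2}\big).
\]
Choosing $t$ to be a small power of $\delta$, and recalling that
$D=A/u_0^2$, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rot}]
On a ball centered at the origin, $\cP_m$ and $\mathcal T_m$ are invariant
under rotations. So for each $i$, every $g_j$ is a fixed linear combination of
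the functions $g_k\circ\mathcal R_i^{-1}$. By linearity, the restriction of
$\Lambda(H_{g_j}-\bar H_{g_j})$ to $(0,T)\times\Gamma_i$ is the same
combination of the differences $V_{i,k}-\bar V_{i,k}$. The sets $\Gamma_i$
cover $\Gamma$, so \eqref{obs} bounds $\delta$ by a multiple of
$\sum_{i,k}\|V_{i,k}-\bar V_{i,k}\|_{L^2}$.
\end{proof}

\section{Remarks and Conclusions}\label{sec:end}

Theorem \ref{thm:main} shows that a small measurable perturbation of a
piecewise smooth medium cannot hide from finitely many illuminations, although
it can destroy unique continuation. The absorption, which is usually the
coefficient of medical interest, is recovered stably in $L^2$ even when the
diffusion tensor is recovered stably only through the operator $S$.

The closeness in $L^\infty$ was used in two ways. Lemma \ref{lem:extend} needs
$D$ to be close in mean, on small balls, to a laminate whose direction may
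depend on the ball. Lemma \ref{lem:base} needs $D$ to be close to a background
with unique continuation, and there closeness in $L^1$ would be enough.

The degree $m$ in Theorem \ref{thm:main} comes from a compactness argument. One
cannot expect illuminations fixed in advance to be nondegenerate for all
backgrounds when $d\ge3$ \cite{ABD}. There is one case in which they are
explicit. Let $D_0=I$, and let $\sigma_+$ be small in terms of $\Omega$, $\rho$
and $L$. In the proof of Lemma \ref{lem:base} we may then let $\sigma_n\to0$.
The limit $w$ is harmonic, and its Taylor polynomial of degree two can replace
the Runge approximation, after increasing $C_0$ at the outset if necessary. So
the $d(d+3)/2$ harmonic polynomials of degree at most two suffice. This is nine
illuminations in $\R^3$, the number used for smooth tensors in \cite{BU13}.

The results have limits. For $d\ge3$ we prove nothing about measurable tensors
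that are far from every admissible background, and we do not decide the case of
all tensors between $I$ and $2I$. The coefficients are assumed known near the
boundary, the interfaces of the background may not have corners, and the
H\"older exponents are not optimized. Corollary \ref{cor:rot} uses a family of
light sources whose span is invariant under rotation, whereas \cite{BK} obtains
a Lipschitz estimate for smooth coefficients of small support.

Finally, Proposition \ref{prop:green} uses nothing specific to light. It
applies to any imaging method that provides interior values of solutions of a
scalar elliptic equation in divergence form.

\begin{thebibliography}{99}

\bibitem{ABD} G.~S. Alberti, G.~Bal and M.~Di Cristo, Critical points for
elliptic equations with prescribed boundary conditions, \emph{Arch. Ration.
Mech. Anal.} 226 (2017).

\bibitem{AC} G.~S. Alberti and Y.~Capdeboscq, \emph{Lectures on Elliptic
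Methods for Hybrid Inverse Problems}, Soc. Math. France, 2018.

\bibitem{ACZ} G.~S. Alberti, S.~Cen and Z.~Zhou, Finite element approximation
for quantitative photoacoustic tomography in a diffusive regime,
arXiv:2505.05361.

\bibitem{ADFV} G.~Alessandrini, M.~Di Cristo, E.~Francini and S.~Vessella,
Stability for quantitative photoacoustic tomography with well-chosen
illuminations, \emph{Ann. Mat. Pura Appl.} 196 (2017).

\bibitem{AM} G.~Alessandrini and R.~Magnanini, Elliptic equations in divergence
form, geometric critical points of solutions, and Stekloff eigenfunctions,
\emph{SIAM J. Math. Anal.} 25 (1994).

\bibitem{AN} G.~Alessandrini and V.~Nesi, Univalent $\sigma$-harmonic mappings,
\emph{Arch. Ration. Mech. Anal.} 158 (2001).

\bibitem{AIM} K.~Astala, T.~Iwaniec and G.~Martin, \emph{Elliptic Partial
Differential Equations and Quasiconformal Mappings in the Plane}, Princeton
University Press, 2009.

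\bibitem{AL} M.~Avellaneda and F.-H. Lin, Compactness methods in the theory of
homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).

\bibitem{BK} G.~Bal and A.~Kirkeby, Photo-acoustic tomography in the rotating
setting, arXiv:1904.13089.

\bibitem{BM} G.~Bal and A.~Moradifam, Photo-acoustic tomography in a rotating
measurement setting, \emph{Inverse Problems} 32 (2016).

\bibitem{BR} G.~Bal and K.~Ren, Multi-source quantitative photoacoustic
tomography in a diffusive regime, \emph{Inverse Problems} 27 (2011).

\bibitem{BU10} G.~Bal and G.~Uhlmann, Inverse diffusion theory of
photoacoustics, \emph{Inverse Problems} 26 (2010).

\bibitem{BU13} G.~Bal and G.~Uhlmann, Reconstruction of coefficients in scalar
second-order elliptic equations from knowledge of their solutions, \emph{Comm.
Pure Appl. Math.} 66 (2013).

\bibitem{BGM} R.~M. Blumenthal, R.~K. Getoor and H.~P. McKean, Markov processes
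with identical hitting distributions, \emph{Illinois J. Math.} 6 (1962).

\bibitem{CN} J.~Cheeger and A.~Naber, Regularity of Einstein manifolds and the
codimension 4 conjecture, \emph{Ann. of Math.} 182 (2015).

\bibitem{CJLT} L.~Chen, Y.~Jiang, H.~Liu and L.~Tao, Revisiting the borderline
between visibility and invisibility in the Calder\'on problem,
arXiv:2612.17170.

\bibitem{CKV} M.~Chipot, D.~Kinderlehrer and G.~Vergara-Caffarelli, Smoothness
of linear laminates, \emph{Arch. Ration. Mech. Anal.} 96 (1986).

\bibitem{FPR} D.~Finch, S.~K. Patch and Rakesh, Determining a function from its
mean values over a family of spheres, \emph{SIAM J. Math. Anal.} 35 (2004).

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators III}, Springer, 1985.

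\bibitem{LN} Y.~Y. Li and L.~Nirenberg, Estimates for elliptic systems from
composite material, \emph{Comm. Pure Appl. Math.} 56 (2003).

\bibitem{Meyers} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions
of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup.
Pisa} 17 (1963).

\bibitem{Miller} K.~Miller, Nonunique continuation for uniformly parabolic and
elliptic equations in self-adjoint divergence form with H\"older continuous
coefficients, \emph{Arch. Ration. Mech. Anal.} 54 (1974).

\bibitem{NS} W.~Naetar and O.~Scherzer, Quantitative photoacoustic tomography
with piecewise constant material parameters, \emph{SIAM J. Imaging Sci.} 7
(2014).

\bibitem{OAI} OpenAI, Nonuniqueness for bounded measurable scalar
conductivities in three dimensions, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{SU} P.~Stefanov and G.~Uhlmann, Thermoacoustic tomography with
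variable sound speed, \emph{Inverse Problems} 25 (2009).

\end{thebibliography}

\end{document}
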